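# All regular hypertopes of the Suzuki groups, and trialities of every type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leemans, Stokes and Tranchida proved that $\mathrm{Sz}(2^n)$, for $3\mid n$, is the automorphism group of a thin, residually connected, flag-transitive geometry of type $(5,5,5)$ with trialities and no dualities. They left flag-transitivity open for the types $(m,m,m)$ with $m\neq5$. We determine exactly which generating triples of involutions of a Suzuki group give such a flag-transitive geometry. We deduce that geometries with trialities and no dualities exist for every odd element order $m>1$, and we count them. We also count all thin, residually connected, flag-transitive geometries of every Suzuki group.

## 1. Introduction

Throughout, $n\ge3$ is odd, $q=2^n$ and $G=\mathrm{Sz}(q)$. When $i,j,k$ appear together, $\{i,j,k\}=\{0,1,2\}$. Call an integer $m>1$ *admissible* if it divides one of
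$$q-1,\qquad q+\sqrt{2q}+1,\qquad q-\sqrt{2q}+1 .$$
These are exactly the odd orders of nonidentity elements of $G$.

A *regular hypertope* is a thin, residually connected, flag-transitive incidence geometry $\Gamma$. We write $\operatorname{Aut}\Gamma$ for its group of type-preserving automorphisms and $\operatorname{Cor}\Gamma$ for its group of correlations. In rank three, a *duality* is a correlation inducing a transposition of the types, and a *triality* is one inducing a 3-cycle. Isomorphisms may permute the types unless we say otherwise.

Let $\rho=(\rho_0,\rho_1,\rho_2)$ be a triple of involutions generating $G$. Put $H_i=\langle\rho_j,\rho_k\rangle$ and let $m_i$ be the order of $\rho_j\rho_k$. The coset geometry $\Gamma(\rho)$ has the cosets $H_ig$ as its elements of type $i$, two cosets being incident when they meet. Its *type* is $(m_0,m_1,m_2)$.

### Previous results

Leemans, Stokes and Tranchida [13] proved that for $3\mid n$ there is a regular hypertope of type $(5,5,5)$ with group $G$ that has trialities and no dualities. For admissible $m\equiv2\pmod 3$ they obtained regular hypermaps of type $(m,m,m)$, but they could prove flag-transitivity of the coset geometry only for $m=5$. The question of flag-transitivity goes back to Leemans and Stokes [11].

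Connor and Leemans [1] showed that every C-group representation of $G$, and hence every regular hypertope with group $G$, has rank three. Kiefer and Leemans [9] counted those with a linear diagram, that is, the polyhedra. Downs and Jones [4] counted the regular hypermaps of $G$, a count that does not involve flag-transitivity of $\Gamma(\rho)$. To my knowledge, the regular hypertopes of $G$ had been classified only for $q=8$. There Leemans [10] found 183 by computer, four of which have trialities.

For other groups, flag-transitive geometries with trialities and no dualities have since been obtained from affine planes [3], from symmetric and alternating groups [2], and, in higher rank, from 2-groups [12]. Tranchida [16] characterised the triples of involutions of $\mathrm{PGL}(2,q)$ that give regular hypertopes. These results do not cover the Suzuki groups.

### New results

If $m_i$ is odd, put
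$$\sigma_i=(\rho_j\rho_k)^{(m_i-1)/2}\rho_j .$$
This is the involution of $H_i$ that interchanges $\rho_j$ and $\rho_k$ by conjugation.

**Theorem A.** Let $\rho_0,\rho_1,\rho_2$ be involutions generating $G$. Then $\Gamma(\rho)$ is a regular hypertope with automorphism group $G$, unless all $m_i$ are odd and
$$\sigma_0\sigma_1\sigma_2=1 .$$
In that case $\Gamma(\rho)$ is not thin and $G$ is not flag-transitive on it.

The exceptions are listed explicitly in Lemma 7. Below, $\mu$ is the Möbius function.

**Theorem B.** Suppose $3\mid n$.

1. For every admissible $m$ there is a regular hypertope $\Gamma$ of type $(m,m,m)$ with $\operatorname{Aut}\Gamma\cong\mathrm{Sz}(q)$ and $\operatorname{Cor}\Gamma\cong \mathrm{Sz}(q):C_3$ that has trialities and no dualities.
2. Every regular hypertope with group $G$ that has a triality is of this kind. Up to isomorphism, their number is
$$N_3(n)=\frac1n\sum_{f\mid n,\ 3\nmid f}\mu(f)\,s_f(s_f+1)(s_f^2-2),\qquad s_f=2^{n/(3f)} .$$

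Formulas (7), (9) and (10) give the exact number for each $m$. If $3\nmid n$ there are no trialities, and we put $N_3(n)=0$.

**Theorem C.** Let $n\ge3$ be any odd integer.

1. Every triple of admissible integers is the type of a regular hypertope with group $G$.
2. Up to type-preserving isomorphism, the number of regular hypertopes over $\{0,1,2\}$ with group $G$ is
$$L(n)=\frac1n\sum_{d\mid n}\mu(n/d)\,2^d(2^d-2)(4^d+1).$$
3. Up to isomorphism, the number of regular hypertopes with group $G$ that have a duality is
$$N_2(n)=\frac1n\sum_{d\mid n}\mu(n/d)(2^d-1)(2^d-2),$$
and the total number of regular hypertopes with group $G$ is
$$N(n)=\tfrac16\bigl(L(n)+3N_2(n)+4N_3(n)\bigr).$$

| $q$ | total $N$ | with a duality | with a triality |
|---|---|---|---|
| 8 | 183 | 14 | 4 |
| 32 | 32 893 | 186 | 0 |
| 128 | 6 292 983 | 2 286 | 0 |
| 512 | 1 267 631 460 | 28 952 | 496 |

The proofs use no computer calculation, so the values 183 and 4 from [10] are an independent check.

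The main new step is Proposition 5. It shows that a Klein four-group with one involution in each $H_i$ must be $\{1,\sigma_0,\sigma_1,\sigma_2\}$.

## 2. Quoted results

### Hypertopes

We use the standard correspondence between hypertopes and groups ([5, Theorems 4.1 and 4.6]; see also [12, §2]), together with the rank theorem of [1].

**(H)** The regular hypertopes with group $G$ are exactly the geometries $\Gamma(\rho)$, where $\rho$ is a generating triple of distinct involutions such that
$$H_i\cap H_j=\langle\rho_k\rangle\quad\text{for all }i,j,k \tag{1}$$
and $G$ is flag-transitive on $\Gamma(\rho)$. Their type-preserving isomorphism classes correspond to the $\operatorname{Aut}G$-orbits of such triples. Moreover $\operatorname{Cor}\Gamma(\rho)=G\rtimes A$, where $A$ is the stabiliser of the set $\{\rho_0,\rho_1,\rho_2\}$ in $\operatorname{Aut}G$. The group $A$ permutes the types as it permutes the $\rho_i$.

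Given (1), flag-transitivity of $G$ is equivalent to
$$H_0H_1\cap H_2=\langle\rho_1\rangle\langle\rho_0\rangle. \tag{2}$$
Indeed, $G$ is transitive on incident pairs of given types. The elements of type 0 incident with both $H_1$ and $H_2$ are the cosets $H_0h$ with $h\in H_0H_1\cap H_2$. Such a coset is in the orbit of $H_0$ under $H_1\cap H_2$ exactly when $h\in(H_0\cap H_2)(H_1\cap H_2)$. If (2) fails, there are more than two such cosets, so $\Gamma(\rho)$ is not thin.

### Suzuki groups

Let $F=\mathbb F_q$, and let $\theta$ be the automorphism of $F$ with $x^{\theta^2}=x^2$. Put
$$
S(a,b)=\begin{pmatrix}1&0&0&0\\ a&1&0&0\\ b&a^\theta&1&0\\ a^{2+\theta}+ab+b^\theta&a^{1+\theta}+b&a&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix},
$$
and $D(\lambda)=\operatorname{diag}(\lambda^{\theta+1},\lambda,\lambda^{-1},\lambda^{-\theta-1})$, for $a,b\in F$ and $\lambda\in F^*$. These matrices generate $G$, and every $g\in G$ satisfies $wg^{-1}w=g^{\mathsf T}$.

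Let $U=\{S(a,b)\}$, $B=U\{D(\lambda)\}$ and $e(z)=S(0,z)$. Then $e(z)S(a,b)=S(a,b+z)$. Let $\Omega=G/B$, and write $\infty$ for the point $B$. The following facts are due to Suzuki [15]; see also [6, XI.3] and [14].

**(S1)** The group $G$ is simple of order $q^2(q^2+1)(q-1)$, which is prime to 3. The group $U$ acts regularly on $\Omega\setminus\{\infty\}$, and only the identity of $G$ fixes three points. Every involution fixes exactly one point. The involutions fixing $\infty$ are the $e(z)$ with $z\ne0$, and each has centraliser $U$.

**(S2)** For each of the pairwise coprime numbers $q-1$ and $q\pm\sqrt{2q}+1$ there is one conjugacy class of cyclic subgroups of that order. We call these subgroups *tori*. Every element of odd order lies in a torus. If $T$ is a torus and $1\neq g\in T$, then $C_G(g)=T$. The normaliser $N_G(T)$ is a Frobenius group with kernel $T$ and cyclic complement of order $\nu_T$, where $\nu_T=2$ if $|T|=q-1$ and $\nu_T=4$ otherwise.

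**(S3)** For $d\mid n$, the group $G_d=G\cap \mathrm{GL}_4(2^d)$ is $\mathrm{Sz}(2^d)$, with $|G_1|=20$. Every subgroup of $G$ fixes a point of $\Omega$, normalises a torus, or is conjugate to some $G_d$ with $d>1$.

**(S4)** $\operatorname{Aut}G=G\rtimes\mathrm{Gal}$, where $\mathrm{Gal}=\operatorname{Gal}(F/\mathbb F_2)\cong C_n$ acts on matrix entries.

### Coprime action

Let $\langle\tau\rangle\cong C_3$ act on a finite group $Y$ of order prime to 3, and let $Y^\tau$ be the fixed subgroup. We use the following facts ([7, §3E and Theorem 4.34] or [8, Chapter 8]).

**(C1)** (Glauberman's lemma.) If $Y\rtimes\langle\tau\rangle$ acts on a set and $Y$ is transitive, then the fixed points of $\tau$ form one nonempty $Y^\tau$-orbit.

**(C2)** If $R$ is a $\tau$-invariant Sylow $p$-subgroup of $Y$, then $R^\tau$ is a Sylow $p$-subgroup of $Y^\tau$.

**(C3)** If $M$ is a $\tau$-invariant normal subgroup, then $Y^\tau$ maps onto $(Y/M)^\tau$. If $Y$ is abelian, then $Y=Y^\tau\times[Y,\tau]$.

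## 3. Lines of involutions

For a torus $T$, let $\ell(T)$ be the set of involutions in $N_G(T)$. We call it a *line*. By (S2), it is a coset of $T$ whose elements invert $T$. In particular, **distinct involutions on a line never commute**. An involution that inverts a nonidentity element of $T$ normalises its centraliser $T$, and so lies on $\ell(T)$. Distinct tori meet trivially.

**Lemma 1.**

1. Two involutions commute if and only if they fix the same point.
2. Let $t,t'$ be noncommuting involutions. Only the identity centralises both. The order $m$ of $tt'$ is odd, and $t,t'$ lie on a unique line. The only element of $G$ interchanging them by conjugation is $(tt')^{(m-1)/2}t$. This element, their *midpoint*, lies on their line and differs from $t$ and $t'$.
3. The group $B$ acts regularly by conjugation on the involutions not fixing $\infty$.

*Proof.* By (S1), the centraliser of an involution fixing $P$ is the conjugate of $U$ fixing $P$. It contains all involutions fixing $P$, and it is regular on $\Omega\setminus\{P\}$. This gives part 1 and the first claim of part 2.

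If $m$ were even, the involution $(tt')^{m/2}$ would centralise $t$ and $t'$. So $m$ is odd, and $\ell(C_G(tt'))$ is the unique line through $t,t'$. In the dihedral group $\langle t,t'\rangle$, the stated element interchanges $t$ and $t'$. It is unique because only the identity centralises both.

There are $q^2(q-1)=|B|$ involutions not fixing $\infty$, and the centraliser of each meets $B$ trivially. This gives part 3. ∎

We now introduce coordinates. By Lemma 1(3) and the identity $D(\kappa)wD(\kappa)^{-1}=D(\kappa^2)w$, every involution not fixing $\infty$ is uniquely of the form
$$t=S(a,b)\,D(\lambda)\,w\,S(a,b)^{-1}.$$
Its *coordinates* are $(a,b,u,v)$, where
$$u=a^2+\lambda^{-\theta},\qquad v=a^\theta u+b^\theta. \tag{3}$$
The triple $(a,b,u)$ determines $t$. Conjugation by $e(z)$ replaces it by $(a,b+z,u)$.

The matrix $X=tw=S(a,b)D(\lambda)S(a,b)^{\mathsf T}$ is symmetric. Multiplying out gives $X_{11}=\lambda^{\theta+1}\neq0$ and
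$$X_{12}=aX_{11},\quad X_{13}=bX_{11},\quad X_{22}=uX_{11},\quad X_{14}+X_{23}=vX_{11}. \tag{4}$$

**Lemma 2.** Let $z\in F^*$ and $c=z^{\theta-1}$. Let $t,t'$ be involutions not fixing $\infty$, with coordinates $(a,b,u,v)$ and $(a',b',u',v')$. Put $X=tw$.

1. $\operatorname{tr}(e(z)t)=z^\theta X_{11}$.
2. If $e(z),t,t'$ lie on a line, then
$$u+u'=c(a+a'),\qquad v+v'=c(b+b').$$

*Proof.* Write $e(z)=I+zJ$, where $J=E_{31}+cE_{41}+E_{42}$ in terms of matrix units. The first two rows of $JX$ are zero. If $X_1,X_2$ are the first two rows of $X$, the last two rows of $JX$ are $X_1$ and $cX_1+X_2$. Since $t=Xw$ and $\operatorname{tr}t=0$,
$$\operatorname{tr}(e(z)t)=z\bigl((JX)_{32}+(JX)_{41}\bigr)=zcX_{11}.$$
This proves part 1.

Since $wJw=J^{\mathsf T}$, we have $e(z)t+te(z)=z\bigl(JX+(JX)^{\mathsf T}\bigr)w$. By (4), this equals $zX_{11}(aI+M)$, where
$$
M=\begin{pmatrix}c&1&0&0\\ \xi&0&0&0\\ \eta&0&0&1\\ 0&\eta&\xi&c\end{pmatrix},\qquad \xi=u+ca,\quad \eta=v+cb .
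$$
Define $M',\xi',\eta'$ in the same way from $t'$.

If $e(z),t,t'\in\ell(T)$, then $g=e(z)t$ and $g'=e(z)t'$ lie in the abelian group $T$. So the matrices $g+g^{-1}$ and $g'+g'^{-1}$ commute, and therefore $MM'=M'M$. The $(1,1)$ entries give $c^2+\xi'=c^2+\xi$. The $(3,1)$ entries give $c\eta=c\eta'$. Hence $\xi=\xi'$ and $\eta=\eta'$. ∎

The next lemma is a version of [14, Lemma 24.3] in terms of traces.

**Lemma 3.** The map $(t,t')\mapsto\operatorname{tr}(tt')$ induces a bijection from the $G$-orbits of ordered pairs of noncommuting involutions to $F^*$. The trace induces a bijection from the conjugacy classes of nonidentity elements of odd order to $F^*$.

*Proof.* By Lemma 1(3), each pair is conjugate to exactly one pair $(e(z),w)$ with $z\neq0$, and $\operatorname{tr}(e(z)w)=z^\theta$. The second claim follows because every nonidentity element of a torus $T$ is a product of two distinct members of $\ell(T)$. ∎

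For $x\in F^*$, let $m(x)$ be the order of the odd-order elements of trace $x$. The values of $m(x)$ are exactly the admissible integers. By (S2), nonidentity elements of a torus $T$ that are conjugate in $G$ are conjugate in $N_G(T)$. So $T$ contains either $0$ or exactly $\nu_T$ elements of trace $x$.

The *trace vector* of a triple $\rho$ is $(x_0,x_1,x_2)$, where $x_i=\operatorname{tr}(\rho_j\rho_k)$.

**Lemma 4.** Let $P_0,P_1,P_2\in\Omega$ be distinct and let $x_0,x_1,x_2\in F^*$. There is exactly one triple of involutions with fixed points $P_0,P_1,P_2$ and trace vector $(x_0,x_1,x_2)$. Consequently, exactly $q+1$ $G$-orbits of triples of pairwise noncommuting involutions have this trace vector.

*Proof.* Choose an involution $t_i$ fixing $P_i$, and let $\rho_i$ be any involution fixing $P_i$. Conjugate $P_i$ to $\infty$ and apply Lemma 2(1). It shows that
$$\lambda_i=\operatorname{tr}(\rho_it)/\operatorname{tr}(t_it)$$
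is the same for all involutions $t$ not fixing $P_i$, and that $\rho_i\mapsto\lambda_i$ is a bijection onto $F^*$. Hence
$$\operatorname{tr}(\rho_j\rho_k)=\lambda_j\lambda_k\operatorname{tr}(t_jt_k).$$
The map $(\lambda_0,\lambda_1,\lambda_2)\mapsto(\lambda_1\lambda_2,\lambda_2\lambda_0,\lambda_0\lambda_1)$ is a bijection of $(F^*)^3$, because squaring is a bijection of $F^*$. This proves the first claim.

Finally, $G$ acts freely on ordered triples of distinct points, so it has $(q^2+1)q^2(q^2-1)/|G|=q+1$ orbits on them. ∎

## 4. Flag-transitivity

A *triangle* is an ordered triple $\rho$ of distinct involutions that do not all commute and do not all lie on a line. Every generating triple of involutions is a triangle.

By Lemma 1(1), at most one pair in a triangle commutes. Call the triangle *odd* if no pair commutes. In that case let $\ell_i=\ell(T_i)$ be the line through $\rho_j,\rho_k$, and let $\sigma_i$ be their midpoint. The three lines are distinct, $\ell_i\cap\ell_j=\{\rho_k\}$, and $H_i\subseteq T_i\cup\ell_i$.

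A triangle is *exceptional* if it is odd and $\sigma_0\sigma_1\sigma_2=1$. All other triangles are *good*.

**Proposition 5.** Let $\rho$ be an odd triangle. If $h_i\in\ell_i$ and $h_0h_1h_2=1$, then $h_i=\sigma_i$ for all $i$.

*Proof.* The $h_i$ are the three involutions of a Klein four-group. After conjugation we may assume that $h_i=e(z_i)$, where the $z_i$ are distinct and nonzero and $z_0+z_1+z_2=0$.

No $\rho_i$ fixes $\infty$. Otherwise it would commute with $h_j$ and $h_k$, each of which shares a line with it, and so $h_j=\rho_i=h_k$. Let $(a_i,b_i,u_i,v_i)$ be the coordinates of $\rho_i$, and put $c_i=z_i^{\theta-1}$. The $c_i$ are distinct, since $c_i^{\theta+1}=z_i$. Lemma 2(2) gives
$$u_j+u_k=c_i(a_j+a_k),\qquad v_j+v_k=c_i(b_j+b_k). \tag{5}$$

Summing over $i$, we see that both vectors $(a_j+a_k)_i$ and $(b_j+b_k)_i$ solve the linear system
$$y_0+y_1+y_2=0,\qquad c_0y_0+c_1y_1+c_2y_2=0 .$$
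This system has rank two. The vector $(z_0,z_1,z_2)$ is a solution, because
$$\sum c_iz_i=\sum z_i^\theta=\Bigl(\sum z_i\Bigr)^\theta=0 .$$
Hence there are $\alpha,\beta\in F$ with $a_j+a_k=\alpha z_i$ and $b_j+b_k=\beta z_i$ for all $i$. By (5), $u_j+u_k=\alpha z_i^\theta$ and $v_j+v_k=\beta z_i^\theta$. As $z_i=z_j+z_k$, there are $a,b,u,v\in F$ such that, for all $i$,
$$a_i=a+\alpha z_i,\quad b_i=b+\beta z_i,\quad u_i=u+\alpha z_i^\theta,\quad v_i=v+\beta z_i^\theta .$$

Substitute these into the relation $v_i=a_i^\theta u_i+b_i^\theta$ from (3). We find that the three distinct elements $z_i^\theta$ are roots of
$$\alpha^{\theta+1}Z^2+(\alpha a^\theta+\alpha^\theta u+\beta+\beta^\theta)Z+(a^\theta u+b^\theta+v).$$
This polynomial must therefore be zero. So $\alpha=0$, and then $\beta^\theta=\beta$. Thus $\beta^2=\beta^{\theta^2}=\beta$.

If $\beta=0$, the $\rho_i$ are equal, so $\beta=1$. Then $(a_j,b_j,u_j)=(a_k,b_k+z_i,u_k)$. This says that $e(z_i)$ interchanges $\rho_j$ and $\rho_k$, so $h_i=\sigma_i$. ∎

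**Proposition 6.** Every triangle satisfies (1). It satisfies (2) if and only if it is good.

*Proof.* Suppose first that one pair commutes. Given (1), condition (2) expresses flag-transitivity of $\langle\rho_0,\rho_1,\rho_2\rangle$ on its coset geometry, so it does not depend on the numbering. We may therefore assume that $\rho_0$ and $\rho_1$ commute.

The lines joining $\rho_2$ to $\rho_0$ and to $\rho_1$ are distinct, so $H_0\cap H_1=\langle\rho_2\rangle$. The group $H_2$ has order 4, while $|H_0|$ and $|H_1|$ are twice odd numbers. This gives the other two cases of (1). Condition (2) holds because $H_2=\langle\rho_1\rangle\langle\rho_0\rangle$.

Now let $\rho$ be odd. Condition (1) follows from $H_i\subseteq T_i\cup\ell_i$.

If $\rho$ is exceptional, then $\sigma_2=\sigma_0\sigma_1$ lies in $H_0H_1\cap H_2$. It is an involution different from $\rho_0$ and $\rho_1$, so it is not in $\{1,\rho_0,\rho_1,\rho_1\rho_0\}$. Thus (2) fails.

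Suppose instead that $\rho$ is good, and let $h_2=h_0h_1$ with $h_i\in H_i$. We must show that $h_2\in\langle\rho_1\rangle\langle\rho_0\rangle$. This is unaffected by multiplying $h_0$ and $h_2$ on the left by $\rho_1$, or $h_1$ and $h_2$ on the right by $\rho_0$. So we may assume that $h_0\in\ell_0$ and $h_1\in\ell_1$.

By Proposition 5, $h_2\notin\ell_2$, so $h_2\in T_2$. If $h_2=1$ we are done. Otherwise we use the normaliser argument of [13]. The involutions $h_0$ and $h_1$ invert $h_2$, so they lie on $\ell_2$. Hence $h_0=\rho_1$, $h_1=\rho_0$ and $h_2=\rho_1\rho_0$. ∎

**Theorem A** follows from Proposition 6, (H) and the discussion after (2). The exceptional triangles have a simple normal form.

**Lemma 7.** Up to conjugacy, the exceptional triangles are exactly the triples
$$\rho_i=e(z_i)\,w\,e(z_i),\qquad z_i\in F^*,\quad z_0+z_1+z_2=0 .$$
For $(x_0,x_1,x_2)\in(F^*)^3$, there is exactly one $G$-orbit of exceptional triangles with this trace vector if $x_0+x_1+x_2=0$, and there is none otherwise.

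*Proof.* Let $\rho$ be exceptional. After conjugation, $\sigma_i=e(z_i)$ with $\sum z_i=0$. Since $\rho_0$ does not commute with $\sigma_1$, it does not fix $\infty$. Nor does $t=\sigma_0\rho_0\sigma_0$. We have $\sigma_1t\sigma_1=\sigma_2\rho_0\sigma_2=\rho_1$, and similarly $\sigma_2t\sigma_2=\rho_2$. Conjugating by an element of $B$, we may take $t=w$. This gives the stated form.

Conversely, the displayed involutions have distinct fixed points, because $U$ is regular on $\Omega\setminus\{\infty\}$. Their midpoints are the $e(z_i)$. These are distinct and commute, so the $\rho_i$ do not lie on a line. The triple is therefore an exceptional triangle.

Finally, $\rho_j\rho_k$ is conjugate to $(e(z_i)w)^2$, so $x_i=z_i^{2\theta}$. The map $z\mapsto z^{2\theta}$ is a field automorphism, which gives the last claim. ∎

## 5. Counting triangles

Let $\mathcal X_n$ be the set of $G$-orbits of good triangles. Let $\mathcal Y_n\subseteq\mathcal X_n$ consist of the orbits of generating triangles. Put $\mathcal X_1=\mathcal Y_1=\varnothing$. The group $\mathrm{Gal}\times S_3$ acts on these sets, with $S_3$ permuting the entries of a triple.

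**Lemma 8.**

1. The inclusions $G_d\le G$ induce a bijection $\bigsqcup_{d\mid n}\mathcal Y_d\to\mathcal X_n$. It preserves trace vectors and commutes with $\mathrm{Gal}\times S_3$.
2. The group $\mathrm{Gal}$ acts freely on $\mathcal Y_n$. Its orbits correspond to the type-preserving isomorphism classes of regular hypertopes with group $G$. The orbits of $\mathrm{Gal}\times S_3$ correspond to their isomorphism classes.
3. No regular hypertope with group $G$ has both a duality and a triality. A triality requires $3\mid n$.

*Proof.* Three pairwise noncommuting involutions lie on a line exactly when $\rho_0\rho_1$ commutes with $\rho_1\rho_2$. So being a good triangle means the same in $G_d$ and in $G$.

By (S3), a triangle generates a conjugate of some $G_d$ with $d>1$, and $d$ is determined by the order of this group. The group $N_G(G_d)$ is not solvable, so it is simple by (S3). Hence $N_G(G_d)=G_d$. Two generating triples of $G_d$ that are conjugate in $G$ are therefore conjugate in $G_d$. This proves part 1.

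A field automorphism that fixes an element of $\mathcal Y_n$ agrees with an inner automorphism on a generating set, so it is trivial. The rest of part 2 follows from Theorem A, (H) and (S4).

For part 3, consider the group $A\le S_3$ in (H). Its involutions lie in $G$, because $n$ is odd. If $A=S_3$, then $A\le G$, contradicting $3\nmid|G|$. If 3 divides $|A|$, then it divides $|\operatorname{Aut}G|=n|G|$, so $3\mid n$. ∎

### Proof of Theorem C(1)

Choose $x_i\in F^*$ with $m(x_i)=m_i$. Lemma 4 gives $q+1$ orbits of triples with this trace vector. At most one is exceptional, by Lemma 7.

At most four are collinear. Indeed, $x_2$ determines $(\rho_0,\rho_1)$ up to conjugacy. In a collinear triple, $\rho_0\rho_2$ is then one of the at most four elements of trace $x_1$ in the torus $C_G(\rho_0\rho_1)$.

So at least $q-4$ orbits are good. By Lemmas 4 and 8, the number of these that do not generate $G$ is at most
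$$\sum_{d\mid n,\ 1<d<n}(2^d+1).$$
This sum is empty if $n$ is prime. Otherwise $n\geq9$, and the sum is less than $2^{n/3+2}\le q/16$. In both cases a good generating triangle remains. ∎

### Proof of Theorem C(2)

By Lemma 4, there are $(q+1)(q-1)^3$ orbits of pairwise noncommuting triples.

The group $N_G(T)$ acts freely on the ordered triples of distinct members of $\ell(T)$. Summing over the three classes of tori, the number of collinear orbits is
$$\sum_T\frac{(|T|-1)(|T|-2)}{\nu_T}=\frac{(q-2)(q-3)}2+\frac{q^2+q}{2}=q^2-2q+3 .$$

By Lemma 7, there are $(q-1)(q-2)$ exceptional orbits.

A triangle in which $\rho_0$ and $\rho_1$ commute is conjugate to exactly one triple $(e(z),e(z'),w)$ with $z,z'$ distinct and nonzero. So there are $3(q-1)(q-2)$ orbits of triangles with a commuting pair. Altogether,
$$|\mathcal X_n|=(q+1)(q-1)^3-(q^2-2q+3)+2(q-1)(q-2)=q(q-2)(q^2+1). \tag{6}$$
The last expression also gives $|\mathcal X_1|=0$. Lemma 8 and Möbius inversion over subfields, as in [4], now give $|\mathcal Y_n|/n=L(n)$. ∎

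## 6. Trialities

In this section $3\mid n$ and $s=q^{1/3}$. Let $\tau$ be either of the two elements of order 3 in $\mathrm{Gal}$. Then $G^\tau=\mathrm{Sz}(s)$ has order $s^2(s^2+1)(s-1)$. Let $\tau$ act on triples by
$$\tilde\tau(\rho_0,\rho_1,\rho_2)=(\tau\rho_2,\tau\rho_0,\tau\rho_1).$$
Call a triple, or a $G$-orbit of triples, *$\tau$-cyclic* if $\tilde\tau$ fixes it. By (C1), the $\tau$-cyclic $G$-orbits correspond bijectively to the $G^\tau$-orbits of $\tau$-cyclic triples.

A $\tau$-cyclic triple has the form $(\rho_0,\tau\rho_0,\tau^2\rho_0)$. Its trace vector is $(x,\tau x,\tau^2x)$ for some $x$, which we call its *parameter*.

**Proposition 9.** For $x\in F^*$, the number of $\tau$-cyclic elements of $\mathcal X_n$ with parameter $x$ is
$$\gamma_n(x)=s+1-\delta(x)-\varepsilon(x), \tag{7}$$
where

- $\delta(x)=1$ if $m(x)$ is coprime to $|\mathrm{Sz}(s)|$, and $\delta(x)=0$ otherwise;
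- $\varepsilon(x)=1$ if $x+x^s+x^{s^2}=0$, and $\varepsilon(x)=0$ otherwise.

Moreover,
$$\sum_{x\in F^*}\gamma_n(x)=s(s+1)(s^2-2). \tag{8}$$

*Proof.* We count the $\tau$-cyclic orbits of pairwise noncommuting triples with parameter $x$, and then remove the exceptional and the collinear ones.

*Step 1: there are $s+1$ orbits in all.* The points of $\Omega$ are $\infty$ and the $S(a,b)wB$, so $\tau$ fixes exactly $s^2+1$ points. Let $P$ be one of the other $q^2-s^2$ points. By Lemma 4, there is a unique triple with fixed points $P,\tau P,\tau^2P$ and trace vector $(x,\tau x,\tau^2x)$. By uniqueness it is $\tau$-cyclic. All the triples being counted arise in this way, and $G^\tau$ acts freely on them. The number of orbits is
$$\frac{s^6-s^2}{s^2(s^2+1)(s-1)}=s+1 .$$

*Step 2: exactly $\varepsilon(x)$ orbits are exceptional.* By Lemma 7, there are $\varepsilon(x)$ exceptional $G$-orbits with trace vector $(x,\tau x,\tau^2x)$. When such an orbit exists it is unique, and hence $\tau$-cyclic.

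*Step 3: exactly $\delta(x)$ orbits are collinear.* The tori of order divisible by $m(x)$ form one conjugacy class. By (C1), its $\tau$-invariant members form one nonempty $G^\tau$-orbit. Fix such a torus $T$. The line of a collinear $\tau$-cyclic triple is $\tau$-invariant. So we must count the orbits of $N_G(T)^\tau$ on the $\tau$-cyclic triples in $\ell(T)$ with parameter $x$.

The automorphism $\tau$ acts trivially on $N_G(T)/T$, which is cyclic of order 2 or 4. By (C3),
$$|N_G(T)^\tau|=\nu_T|T^\tau| .$$
Since $3\nmid|\ell(T)|$, some $t\in\ell(T)$ is fixed by $\tau$. A $\tau$-cyclic triple on $\ell(T)$ is determined by $\rho_1=gt$, where $g\in T$ is arbitrary, and then
$$\rho_1\rho_2=g\,\tau(g)^{-1}.$$

The homomorphism $g\mapsto g\,\tau(g)^{-1}$ has kernel $T^\tau$ and image $[T,\tau]$. The cyclic group $T$ has $\nu_T$ elements of trace $x$, all of order $m(x)$. So the number of triples is $\nu_T|T^\tau|$ if $m(x)$ divides $|[T,\tau]|$, and is zero otherwise. The group $N_G(T)^\tau$ acts freely on them, so there is one orbit in the first case and none in the second.

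Now $T=T^\tau\times[T,\tau]$ by (C3). The two factors have coprime orders, because $T$ is cyclic. Since $T$ is a Hall subgroup of $G$, (C2) gives $|T^\tau|=\gcd(|T|,|G^\tau|)$. Thus $m(x)$ divides $|[T,\tau]|$ exactly when it is coprime to $|G^\tau|$. This proves (7).

*Step 4: summation.* The field trace $F\to\mathbb F_s$ has a kernel of size $s^2$, so $\sum_x\varepsilon(x)=s^2-1$.

Put $r=\sqrt{2s}$, so that $\sqrt{2q}=sr$. The torus orders factor as
$$q-1=(s-1)(s^2+s+1),\qquad q\pm sr+1=(s\mp r+1)\bigl(s^2+s+1\pm(s+1)r\bigr).$$
The torus orders are pairwise coprime, and the product of the three first factors is the odd part of $|G^\tau|$. So in each case the first factor is $|T^\tau|$ and the second is $|[T,\tau]|$. Therefore
$$\sum_x\delta(x)=\sum_T\frac{|[T,\tau]|-1}{\nu_T}=\frac{s^2+s}2+\frac{2(s^2+s)}4=s^2+s .$$
Finally,
$$(s+1)(s^3-1)-(s^2+s)-(s^2-1)=s(s+1)(s^2-2).\qquad∎$$

### Proof of Theorem B

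*Subfields.* Let $\gamma_n^*(x)$ be the number of $\tau$-cyclic elements of $\mathcal Y_n$ with parameter $x$. We apply Lemma 8(1).

If $3\mid n/d$, then $\tau$ is trivial on $G_d$. A $\tau$-cyclic element of $\mathcal Y_d$ would then give an element of $G_d$ that cyclically permutes three distinct involutions. This is impossible, since $3\nmid|G_d|$.

If $3\nmid n/d$, then $\tau$ restricts to a field automorphism of order 3 of $G_d$. Define $\gamma_d$ and $\gamma_d^*$ using this restriction, with value zero when $x\notin\mathbb F_{2^d}$. Lemma 8(1) and Möbius inversion give
$$\gamma_n(x)=\sum_{f\mid n,\ 3\nmid f}\gamma^*_{n/f}(x),\qquad \gamma^*_n(x)=\sum_{f\mid n,\ 3\nmid f}\mu(f)\,\gamma_{n/f}(x). \tag{9}$$

*Existence.* By (7) and (9), for every $x\in F^*$,
$$\gamma_n^*(x)\ \ge\ s-1-\sum_{f\mid n,\ 3\nmid f,\ f>1}\bigl(s^{1/f}+1\bigr).$$
If the sum is empty, the right side is at least 1. Otherwise write $s=2^a$. Every $f$ in the sum divides $a$ and is at least 5. So $a\ge5$, and the sum is at most
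$$\sum_{1\le b\le a/5}2^{b+1}<2^{a/5+2}\le s/4 .$$
Thus $\gamma_n^*(x)>0$ in every case.

Given an admissible $m$, choose $x$ with $m(x)=m$. We obtain a good generating triangle $\rho=(\rho_0,\tau\rho_0,\tau^2\rho_0)$ of type $(m,m,m)$. By Theorem A, $\Gamma(\rho)$ is a regular hypertope with group $G$. By (H) and Lemma 8(3), $\operatorname{Cor}\Gamma(\rho)=G\rtimes\langle\tau\rangle$. So $\tau$ is a triality of order 3, and there is no duality. This proves part 1.

*Classification.* Suppose that $y\in\mathcal Y_n$ gives a hypertope with a triality. The three numbers $m_i$ are equal, so the triangle is odd and their common value is admissible.

By (H) and (S4), the cyclic shift of $y$ equals $\varphi(y)$ for some $\varphi\in\mathrm{Gal}$. Since $\mathrm{Gal}$ acts freely, $\varphi$ is unique and $\varphi^3=1$. Also $\varphi\ne1$, because $3\nmid|G|$. So $y$ is $\tau$-cyclic or $\tau^{-1}$-cyclic, and not both. Transposing two entries interchanges these cases.

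The orbit of $y$ under $\mathrm{Gal}\times S_3$ therefore has $2n$ elements, exactly $n$ of which are $\tau$-cyclic. Hence the number of isomorphism classes of type $(m,m,m)$ with a triality is
$$\frac1n\sum_{x\in F^*,\ m(x)=m}\gamma_n^*(x). \tag{10}$$
Summing over $m$ and using (8) and (9) gives $N_3(n)$. ∎

## 7. Dualities and the total count

### Proof of Theorem C(3)

We count the elements of $\mathcal X_n$ fixed by the transposition $(1\,2)$. They are represented by the good triangles for which some $g\in G$ centralises $\rho_0$ and interchanges $\rho_1$ and $\rho_2$.

In such a triangle, $\rho_1$ and $\rho_2$ do not commute. Otherwise $g$ would lie in $C_G(\rho_1\rho_2)$, which equals $C_G(\rho_1)$ by (S1). So $g$ is their midpoint $\sigma_0$. It commutes with $\rho_0$ but not with $\rho_1$. It differs from $\rho_0$, because the triple is not collinear. By Lemma 1(3), $\rho$ is conjugate to exactly one triple
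$$\bigl(e(z),\ w,\ e(z')\,w\,e(z')\bigr),\qquad z,z'\in F^*,\quad z\ne z' .$$

Conversely, each such triple has three distinct fixed points. Its midpoint $\sigma_0=e(z')$ commutes with $\rho_0$ and differs from it. So the triple is not collinear. It is not exceptional either, since in the normal form of Lemma 7 no $\rho_i$ commutes with a midpoint.

Thus $(1\,2)$ fixes exactly $(q-1)(q-2)$ elements of $\mathcal X_n$. By Lemma 8 and Möbius inversion, it fixes $nN_2(n)$ elements of $\mathcal Y_n$. Every involution of $\operatorname{Aut}G$ is inner, so exactly $N_2(n)$ type-preserving isomorphism classes have a duality of type $(1\,2)$.

Now let $S_3$ act on the $L(n)$ type-preserving classes. By Lemma 8(3), the stabilisers have order 1, 2 or 3. Each orbit with stabilisers of order 2 has size 3 and contains exactly one class fixed by $(1\,2)$. So there are $N_2(n)$ such orbits. There are $N_3(n)$ orbits of size 2, and all others have size 6. Hence
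$$L(n)=6\bigl(N(n)-N_2(n)-N_3(n)\bigr)+3N_2(n)+2N_3(n),$$
which is the stated formula. ∎

## 8. Remarks

**The case $q=8$.** Here $s=2$ and $m(1)=5$. The elements of order 7 have traces $(\lambda+\lambda^{-1})+(\lambda+\lambda^{-1})^2$, which are the three nonzero elements of field trace zero. The remaining three values of $x$ have $m(x)=13$. Formula (7) gives $\gamma_3(x)=3,1,2$ for $m(x)=5,7,13$ respectively. By (10), the four hypertopes with trialities have types $(5,5,5)$, $(7,7,7)$ and, twice, $(13,13,13)$.

**Flag-transitivity can fail for every $q=s^3$.** There are $s^2-1$ elements $x\in F^*$ with $\varepsilon(x)=1$. The proper subfields of $F$ contain at most $2s-2<s^2-1$ elements in all, so some such $x$ generates $F$. An exceptional $\tau$-cyclic triangle with this parameter generates $G$, by (S3). It defines a regular hypermap with a triality whose coset geometry is not a hypertope. So the hypermaps considered in [11, 13] do not always give regular hypertopes, although for each admissible $m$ some of them do.

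**The subfield step is necessary.** For $n=15$, the automorphism $\tau$ acts nontrivially on $G_3=\mathrm{Sz}(8)$. Some good $\tau$-cyclic triangles, including some of type $(5,5,5)$, therefore generate only $G_3$. The generation statement in Theorem 3.2 of the arXiv version of [13] overlooks this case. We have not used that statement, and Theorem B confirms the main theorem of [13].
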